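\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bl}{\pmb{l}}
\newcommand{\bk}{\pmb{k}}
\newcommand{\br}{\pmb{r}}
\newcommand{\bx}{\pmb{x}}
\newcommand{\bz}{\pmb{z}}
\newcommand{\ba}{\pmb{a}}
\newcommand{\bka}{\pmb{\kappa}}
\newcommand{\brho}{\pmb{\rho}}
\newcommand{\ah}{\hat\alpha}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{\Large\bf The Sudakov factor for pomeron--odderon fusion in exclusive $J/\psi$ and $\Upsilon$ hadroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}\\
\medskip
We derive the Sudakov factor of the three-gluon vertex through which pomeron--odderon fusion produces a $J/\psi$ or an $\Upsilon$ in exclusive $pp$ and $p\bar p$ collisions. The leading double logarithms are summed to all orders in closed form. The result differs from the factor known for two-gluon fusion, because the heavy pair can remain a colour octet long enough to absorb a soft gluon. Photon exchange has no such factor, so the ratio of the odderon signal to its background is reduced.
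\end{center}

\section{Introduction}

At high energy two hadrons can scatter and stay intact by exchanging a colourless system of gluons. The $C$-even exchange, the pomeron, needs at least two gluons. The $C$-odd one, the odderon \cite{Lukaszuk}, needs three. Their leading logarithms of the energy are summed by the BFKL \cite{BFKL} and BKP \cite{BKP} equations. An odderon signal has been reported in elastic scattering \cite{D0TOTEM}, but its size is still debated \cite{Roa}, and a reaction with a hard scale would give an independent test.

Exclusive hadroproduction of a heavy vector meson is such a reaction. Its amplitude was computed at the lowest order in Refs.~\cite{BMSC,Sz}. The meson mass $M$ is much larger than the transverse momenta $q$ typical of the proton, so higher orders contain powers of $\ah L^2$, where
\be
\ah=\frac{N_c\alpha_s}{\pi}\,,\qquad L=\ln\frac{M^2}{q^2}\,.
\ee
The corresponding Sudakov factor was left as an open problem in Ref.~\cite{BMSC}, and we know of no later calculation of it. We show that these terms multiply the lowest order amplitude by
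\be
\label{main}
\cT=e^{-\ah L^2/4}\left[\,2\,\frac{\sinh bL}{bL}-1\right],\qquad b=\sqrt{\ah/8}\,.
\ee
This form holds if the binding energy scale of the meson does not exceed $q$, as is appropriate for $J/\psi$ and $\Upsilon$. Eq.~(\ref{general}) covers the opposite case. We work in the double logarithmic approximation (DLA), with fixed coupling, exact colour factors and a non-relativistic meson.

\section{Earlier studies of exclusive gluon fusion}

\subsection{Pomeron--odderon fusion}

The reaction $pp\to p\,J/\psi\,p$ was proposed as a probe of the odderon within Regge theory \cite{SMN}. In the QCD description \cite{BMSC,Sz}, one gluon from the first hadron and two from the second fuse into the meson. A further screening gluon passes between the hadrons and keeps them colourless. The published cross sections include phenomenological factors for pomeron evolution and for soft gap survival. They do not include the suppression caused by the absence of gluon radiation from the fusion itself.

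\subsection{The Sudakov factor for two gluons}

When two gluons fuse into a Higgs boson or a $\chi_c$, this suppression is a central ingredient of the Durham approach \cite{KMR,CF}. In the DLA it multiplies the amplitude by
\be
\label{Durham}
\cT_{gg}=e^{-\ah L^2/4}\,.
\ee
Such logarithms have also been derived by following Wilson lines through a shock wave \cite{MXY,BT}. In that picture the lifetime of a gluon decides whether it belongs to the Sudakov factor or to the small-$x$ evolution \cite{BT,CSSV}. We use this method, together with the idea of renormalizing light-ray operators in position space \cite{BB}.

\subsection{Soft gluons in the three-gluon vertex}

The fusion of a gluon with a symmetric octet pair of gluons, and its collinear logarithm, appear also in inelastic $J/\psi$ production \cite{KMRS}. If one of the three bosons is soft, it couples through a dipole transition, and binding effects switch this coupling off at very low energy. This is well understood for orthopositronium \cite{MR}. Soft dipole transitions have also been studied in inclusive $J/\psi$ production at small transverse momentum \cite{CFH}. Finally, power suppressed amplitudes can contain double logarithms which do not exponentiate, the best known being those from soft quarks \cite{KY}. Below we find a series of this general kind, generated by soft gluons.

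\section{Exclusive $J/\psi$ and $\Upsilon$ hadroproduction}

\subsection{The lowest order amplitude}

Let hadron $A$ couple to the pomeron and lose the transverse momentum $\bl$. Let hadron $B$ couple to the odderon and lose $\bk$. They give the fractions $x_A,x_B\ll1$ of their momenta $p_A,p_B$ to the meson. The amplitude of Refs.~\cite{BMSC,Sz} is
\be
\label{Born}
\cM_{PO}={\cal N}\int\frac{d^2\bk_3}{\bk_3^2\,\bl_2^2}\,\cF_P(-\bk_3,\bl_2)
\int\frac{d^2\br}{\bk_1^2\,\bk_2^2}\,\cF_O(\bk_1,\bk_2,\bk_3)\,V\,,
\ee
with $\bl_2=\bl+\bk_3$ and $\bk_{1,2}=\frac12(\bk-\bk_3)\pm\br$. The screening gluon carries $\bk_3$. The constant ${\cal N}$ collects $s$, the couplings and the colour factors. We bring the two terms of the published vertex to a common denominator and use $sx_Ax_B=M^2+(\bl+\bk)^2$. This gives
\be
\label{V}
V=8\pi Mg_V\,\frac{\bk_1\cdot\bk_2}{D_+D_-}
\left[\varepsilon^*\cdot l_{2\perp}+\frac{2\,\bl_2\cdot(\bk_1+\bk_2)}{sx_A}\,\varepsilon^*\cdot p_B\right],
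\ee
where $D_\pm=M^2+\bl_2^2+(\bk_1\pm\bk_2)^2$ and $g_V$ is fixed by the leptonic width. For transverse polarization $\varepsilon\cdot p_B=0$, and the bracket is $-\pmb e^*\cdot\bl_2$. For longitudinal polarization the bracket is of order $q^2/M$. We keep the leading power, so the meson is transverse.

In the Fukugita--Kwieci\'nski model \cite{FK} the impact factors are
\begin{align}
\cF_P(\bl_1,\bl_2)&=F(\bl_1+\bl_2,0,0)-F(\bl_1,\bl_2,0)\,,\nonumber\\
\cF_O(\bk_1,\bk_2,\bk_3)&=F(\bk,0,0)-\sum_{i=1}^3F(\bk_i,\bk-\bk_i,0)+2F(\bk_1,\bk_2,\bk_3)\,,
\end{align}
with $F(\bk_1,\bk_2,\bk_3)=[1+2\sum_{i<j}(\bk_i-\bk_j)^2/m_\rho^2]^{-1}$. We count $|\bl|$, $|\bk|$ and $m_\rho$ as being of order $q$.

For $q\ll|\br|\ll M$ the two fusing gluons couple to the same quark, and $\cF_O$ tends to $\cF_P(\bk_3,\bk-\bk_3)$, which does not depend on $\br$. In the same region $\bk_1\cdot\bk_2/(\bk_1^2\bk_2^2D_+D_-)\to-1/(\br^2M^4)$. Up to terms without a logarithm we therefore have
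\be
\label{BornL}
\cM_{PO}={\cal N}\,\frac{8\pi^2g_V}{M^3}\;\pmb e^*\cdot\pmb J\int_0^Ld\ell_r\,,\qquad \ell_r=\ln\frac{M^2}{\br^2}\,,
\ee
\be
\pmb J=\int\frac{d^2\bk_3}{\bk_3^2}\,\frac{\bl_2}{\bl_2^2}\,\cF_P(-\bk_3,\bl_2)\,\cF_P(\bk_3,\bk-\bk_3)\,.
\ee
The function $\cF_P$ is bounded and vanishes when either argument does. Hence $\pmb J$ converges and is dominated by $|\bk_3|\sim q$. The problem thus has three scales, $q\ll|\br|\ll M$. We need the corrections at fixed $\ell_r$, and must then average them over $0<\ell_r<L$.

\subsection{The vertex in light-cone time}

Eq.~(\ref{V}) is already integrated over the longitudinal momentum shared by the two gluons of $B$. To attach soft gluons we have to undo this integration.

We let $A$ move in the plus direction and write $t=x^+$. We choose the frame in which the meson has $p^+=p^-=M/\sqrt2$. The gluon of $A$ and the heavy pair follow a line at a transverse position $\bz$. Gluons moving in the direction of $B$ act on them through the field strength $F_{+i}$. Let $E_i(t)=E_i^a(t)\,t^a$ be this field, multiplied by the coupling and parallel transported along the line to $t=-\infty$. We fix its sign so that a shock wave with the Wilson line $e^{i\phi(\bx)}$ has $E_i=\delta(t)\,\partial_i\phi$ to first order in $\phi$.

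A non-relativistic transverse meson consists of a quark and an antiquark of equal helicities. Each has mass $m=M/2$ and momentum $p^+/2$. The vertex which creates this helicity state is proportional to $m$ and independent of transverse momenta. The field $F_{+i}$ conserves helicity. Each quark then propagates with the light-cone Hamiltonian $(m^2+\pmb\pi^2)/p^+$, where $\pmb\pi$ is its kinetic momentum.

The relative momentum must vanish in the {\em final} state. Hence $\pi_i(t)=\mp B_i(t)$ for the quark and the antiquark, with $B_i(t)=\int_t^\infty dt'E_i(t')$. Commutators of the fields do not contribute to a $C$-odd singlet at this order. To second order in the field, a gluon of colour $a$ therefore turns into the meson with an amplitude proportional to
\be
\int dt\,e^{ip^-t}\;{\rm Tr}\left\{t^a\left[1-\frac{2i}{p^+}\int_t^\infty dt'\,B_i(t')B_i(t')\right]\right\},
\ee
where $t$ is the time at which the pair is created. Two integrations by parts turn this into a constant times
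\be
\label{op}
{\cal O}^a=d^{abc}\int dt_1dt_2\;W(t_1,t_2)\,E_i^b(t_1)\,E_i^c(t_2)\,,\qquad
W=e^{ip^-\min(t_1,t_2)}\,.
\ee
At small $x_B$ the field of $B$ is a shock wave. Then ${\cal O}^a=W(0,0)\,d^{abc}\partial_i\phi^b\partial_i\phi^c$, which reproduces the factor $\bk_1\cdot\bk_2$ of Eq.~(\ref{V}).

Only the earlier time appears in the phase of $W$. The earlier gluon supplies the momentum $p^-$ and leaves a colour octet pair at threshold. The second gluon may arrive much later. If it does, it is absorbed on the meson trajectory $x^+=x^-$ by an electric or magnetic dipole transition, which is linear in the field strength and has a constant coefficient.

This remark fixes the coupling of a soft gluon of arbitrary rapidity. The other three polarization vectors are transverse, so rotations about the beam allow only $F_{+i}$ and $F_{-i}$. The coefficient of $F_{+i}$ is given by Eq.~(\ref{op}). That of $F_{-i}$ will not be needed. The description holds for delays up to $1/\Delta$, where $\Delta\sim mv^2$ is the binding energy scale and $v$ is the quark velocity. At longer delays the energy gap between the octet and the bound state cuts the amplitude off.

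\subsection{One-gluon corrections}

We now integrate out a gluon whose transverse momentum $\bka$ is much larger than those of the fields in Eq.~(\ref{op}). These fields are treated as a background, in the gauge $A^+=0$. The gluon has the rapidity $y=\frac12\ln(\kappa^+/\kappa^-)$ and the lifetime $\tau=1/\kappa^-$. We look for the coefficient of the double logarithmic measure
\be
d\Gamma=\frac{d\bka^2}{\bka^2}\,\frac{d\tau}{\tau}\,.
\ee

We first take $y\ll0$. For such a gluon the incoming gluon and the heavy pair are both light-like Wilson lines. A background which lasts for a time much shorter than $\tau$ acts as a shock wave, and we can use the standard result of Ref.~\cite{Bal}. Emission from a line at $\bz$ before the shock wave, followed by absorption on a line at $\bz'$ after it, gives
\be
\label{kernel0}
\frac{\alpha_s}{\pi^2}\,dy\int d^2\bx\,
\frac{(\bx-\bz)\cdot(\bx-\bz')}{(\bx-\bz)^2(\bx-\bz')^2}\;U^{ab}(\bx)\,T'^aT^b\,.
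\ee
Here $U$ is the adjoint Wilson line, and $T$, $T'$ are the colour generators of the two lines. Emission and absorption on the same side give $-\frac12$ of this expression with $U=1$.

A time integral of $iE_i$ is the transverse derivative of a line, so gluons attached to the fields are obtained by differentiating Eq.~(\ref{kernel0}). We absorb $U(\bz)$ in the parallel transport and expand in $\brho=\bx-\bz$, where $|\brho|\sim1/|\bka|$:
\be
\label{U}
U^{ab}(\bx)=\delta^{ab}+f^{cab}\,\rho_j\partial_j\phi^c-\tfrac12\,\rho_j\rho_k\,\partial_j\phi^c\,\partial_k\phi^d\,(T^cT^d)^{ab}+\dots
\ee
The remaining second order term is antisymmetric in $a,b$ and drops out against $d^{abc}$. Higher terms give no logarithm. From now on all colour charges are counted as incoming. There are three kinds of contributions.

\medskip
\noindent{\it (i) Line to line.} The first term of Eq.~(\ref{U}) and the two self-energies add up to
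\be
\label{ll}
-\frac{\alpha_s}{2\pi}\,(T_{\rm in}+T_{\rm out})^2\,d\Gamma=-\frac{\ah}{2}\,d\Gamma\,.
\ee
Indeed, $-(T_{\rm in}+T_{\rm out})$ is the total charge of the fields $E$ inserted during the life of the gluon. It is an octet charge, whether the gluon spans one insertion or both.

\medskip
\noindent{\it (ii) Line to field.} The derivative of the fraction in Eq.~(\ref{kernel0}) with respect to $z'_i$, taken at $\bz'=\bz$, is $\rho_i/\brho^4$. We combine it with the second term of Eq.~(\ref{U}) and use $\int d^2\brho\,\rho_i\rho_j/\brho^4=\frac\pi2\delta_{ij}\int d\ln\brho^2$. The result is
\be
\label{lf}
\int_{\rm after}dt\,E^a_i\;\to\;-i\,\frac{\alpha_s}{2\pi}\,f^{cab}\,T^b_{\rm line}\,\partial_i\phi^c\,d\Gamma
=-\frac{\alpha_s}{2\pi}\,\big(T_{\rm line}\cdot T_E\;\partial_i\phi\big)^a\,d\Gamma\,,
\ee
where $(T^b_E)_{ac}=-if^{bac}$ acts on the index of the field. The same formula holds for a field before the shock wave and a line after it.

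Any two of three octets coupled by $d^{abc}$ have $T_{\rm line}\cdot T_E=-N_c/2$, which gives $\frac14\ah\,d\Gamma$. The exception is the line between the two insertions combined with the later field. These form a singlet, so $T_{\rm line}\cdot T_E=-N_c$, which gives $\frac12\ah\,d\Gamma$.

\medskip
\noindent{\it (iii) Field to field.} Applying $\partial_{z_i}\partial_{z'_i}$ to the fraction gives $2/\brho^4$. The third term of Eq.~(\ref{U}) then yields
\be
\int_{\rm after}dt\,E_i^a\int_{\rm before}dt\,E_i^b\;\to\;\frac{\alpha_s}{2\pi}\,(T^cT^d)^{ab}\,\partial_j\phi^c\,\partial_j\phi^d\,d\Gamma\,.
\ee
Either field can be the emitter, and $d^{eab}(T^cT^d)^{ab}=\frac12N_c\,d^{ecd}$. The total is $\frac12\ah\,d\Gamma$.

\medskip
It remains to include the weight $W$. At a time distance $u$ from the shock wave the gluon carries the phase $e^{-i\kappa^-u}$. If it ends on a field whose weight is $w(t)$, that weight is replaced by the average
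\be
\label{shift}
w(t\pm\tau)\;\equiv\;i\kappa^-\int_0^\infty du\,e^{-i\kappa^-u}\,w(t\pm u)\,.
\ee
For a logarithmically varying $w$ this is just a shift of the argument by a time of order $\tau$. For $w=e^{ip^-t}$ it is multiplication by $\kappa^-/(\kappa^-\mp p^-)$, which tends to one for $p^-\tau\ll1$ and to zero for $p^-\tau\gg1$.

All three contributions have the form (\ref{op}) again, so their only effect is to change the symmetric function $W$. For $t_1<t_2$ we obtain $\delta W=\frac12\ah\,K\,d\Gamma$, where
\begin{align}
K&=\tfrac12W(t_1+\tau,t_2)+\tfrac12W(t_1-\tau,t_2)+W(t_1,t_2+\tau)-2W(t_1,t_2)\,,
&&\tau\ll t_2-t_1\,,\label{K1}\\
K&=\tfrac12W(t_1+\tau,t_2)+\tfrac12W(t_1,t_2+\tau)+W(t_1-\tau,t_2+\tau)-W(t_1,t_2)\,,
&&\tau\gg t_2-t_1\,.\label{K2}
\end{align}
Eq.~(\ref{K2}) has no term in which a field emits and a line absorbs, because the outgoing meson is colourless. The region $\tau\sim t_2-t_1$ gives no logarithm in $\tau$.

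We next find the limits within which contribution (ii) is logarithmic. Let the background have the transverse momentum $\br$. The Fourier transform of Eq.~(\ref{kernel0}) shows that the scattered gluon has a transverse polarization proportional to
\be
\ba=\frac{\bka-\br}{(\bka-\br)^2}-\frac{\bka}{\bka^2}\,,
\ee
at any rapidity. Since $A^-=\bka\cdot\ba/\kappa^+$ and $2\kappa^+\kappa^-=\bka^2$, its field strengths are
\be
F_{+i}\propto\kappa^-\left(\frac{2\kappa_i\kappa_j}{\bka^2}-\delta_{ij}\right)a_j\,,\qquad F_{-i}\propto\kappa^+a_i\,.
\ee
We write transverse vectors as complex numbers. The vector multiplying $\kappa^-$ is then $r/[\bar\kappa(\kappa-r)]$, and $a=1/(\bar\kappa-\bar r)-1/\bar\kappa$. Expanding in $r/\kappa$ or in $\kappa/r$ gives the exact azimuthal averages
\be
\label{avg}
\langle F_{+i}\rangle\propto\kappa^-\,\frac{r_i}{\bka^2}\,\theta(\bka^2-\br^2)\,,\qquad
\langle F_{-i}\rangle\propto-\kappa^+\,\frac{r_i}{\br^2}\,\theta(\br^2-\bka^2)\,.
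\ee
Thus the logarithm in Eq.~(\ref{lf}) requires $|\bka|>|\br|$. The coupling to $F_{-i}$ has no transverse logarithm in a background moving with $B$. It therefore cannot feed the operator (\ref{op}) in the DLA. It does the same job as $F_{+i}$ in the mirror amplitude $\cM_{OP}$.

Finally, we lift the condition $y\ll0$. On the meson trajectory the phase in Eq.~(\ref{shift}) is $e^{-i(\kappa^-+\kappa^+)u}$. This multiplies the dipole absorption by
\be
\label{fermi}
\frac{\kappa^-}{\kappa^-+\kappa^+}=\frac1{1+e^{2y}}\,.
\ee
The eikonal coupling of the octet pair, $A^-/(\kappa^-+\kappa^+)$, acquires the same factor. For $y>0$ only the self-energy of the incoming line survives. It equals $-\frac12\ah\,d\Gamma$.

\subsection{Checks of the kernel}

These rules reproduce three known results.

First, two-gluon fusion corresponds to the operator $\int dt\,w(t)E^a_i(t)$ with $w=e^{ip^-t}$. Rules (i) and (ii) give $K=w(t+\tau)-w(t)$. This vanishes for $\kappa^-\gg p^-$ and equals $-w$ for $\kappa^-\ll p^-$. Together with $\kappa^+<p^+$, the latter condition leaves a range
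\be
\ell=\ln\frac{M^2}{\bka^2}
\ee
in $\ln\tau$. The exponent is $-\frac12\ah\int_0^L\ell\,d\ell=-\ah L^2/4$, in agreement with Eq.~(\ref{Durham}).

Second, in photon--pomeron fusion $d^{abc}$ is replaced by $\delta^{bc}$ and there is no incoming colour line. At $t_1=t_2$ only contribution (iii) remains, with twice the colour factor. For $\kappa^-\gg p^-$ it gives $\ah\,d\Gamma$, the usual double logarithmic growth of the gluon density. For $\kappa^-\ll p^-$ it vanishes. There is no Sudakov factor, in agreement with the one-loop collinear factorization of photoproduction \cite{ISSK}.

Third, take Eq.~(\ref{K2}) for $\kappa^-\gg p^-$, where $W$ can be set to one. It gives $+\frac12\ah\,d\Gamma$ for $|\bka|>|\br|$. For $q<|\bka|<|\br|$ only Eq.~(\ref{ll}) is left. The distribution $f(\ell_r)$ of the gluon pairs of $B$ therefore obeys
\be
\frac{\partial f(\ell_r)}{\partial\ln(1/x_B)}=\frac{\ah}{2}\left[\int_{\ell_r}^Ld\ell'\,f(\ell')-(L-\ell_r)\,f(\ell_r)\right].
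\ee
This is the collinear limit of the BFKL kernel in the octet channel, which is the pair interaction of the BKP equation. A constant $f$ is stationary, as required by the reggeization of the symmetric octet \cite{BLV}. This tests contribution (ii) directly, since without it the first term would be absent. It also shows that odderon evolution preserves the flat distribution in Eq.~(\ref{BornL}) at our accuracy.

\subsection{Summation to all orders}

Gluons with $\kappa^->p^-$ or $\kappa^+>p^+$ belong to the evolution of the odderon or of the pomeron. The vertex contains those with $\kappa^\pm<p^\pm$. The operators (\ref{op}) mix only among themselves in the DLA. Their leading logarithms are therefore summed by iterating the one-gluon kernel with strongly decreasing $|\bka|$, that is, with increasing $\ell$. We write
\be
W(t_1,t_2)=\tfrac12\left[e^{ip^-t_1}\,C(t_2-t_1,\ell)+e^{ip^-t_2}\,C(t_1-t_2,\ell)\right]
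\ee
and measure the delay $\lambda$ by $\xi=2\ln(p^-|\lambda|)$, with $\xi=0$ for $p^-|\lambda|<1$. The initial condition is
\be
C(\lambda,0)=2\,\theta(\lambda)\,\theta(h-\xi)\,,\qquad h=\ln\frac{M^2}{\Delta^2}\,.
\ee

Since $p^-\tau\gg1$, every term in which the time in the phase is shifted vanishes. In Eq.~(\ref{K1}) a shift of the other time has no effect, and the shifted terms of either time have the total coefficient one. Hence Eq.~(\ref{K1}) maps $C(\lambda)$ to $-C(\lambda)$. Eq.~(\ref{K2}) maps it to $\frac12C(\tau)-C(\lambda)$.

The term $-C(\lambda)$ is thus present over the whole range $\ell$ of $\ln\tau$, including $y>0$. By Eq.~(\ref{fermi}) the term $\frac12C(\tau)$ needs $y<0$, which means $\xi'\equiv2\ln(p^-\tau)<\ell$. Using $d\tau/\tau=d\xi'/2$ we arrive at
\be
\label{RG}
\frac{\partial C(\lambda,\ell)}{\partial\ell}=-\frac{\ah\ell}{2}\,C(\lambda,\ell)
+b^2\,\theta(\ell-\xi)\int_\xi^\ell d\xi'\;C(\tau,\ell)\,,\qquad b^2=\frac{\ah}{8}\,.
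\ee
In the iteration of the last term each gluon has a smaller $|\bka|$ and a shorter lifetime than the preceding one. It then also has a much smaller $\kappa^+$, so it is indeed a shock wave background for its predecessor.

We substitute $C=e^{-\ah\ell^2/4}\,[\,C(\lambda,0)+G(\xi,\ell)\,]$. The function $G$ is the same for both signs of $\lambda$. It vanishes for $\xi\ge\min(\ell,h)$, and otherwise satisfies
\be
\label{G}
\frac{\partial G(\xi,\ell)}{\partial\ell}=b^2\int_\xi^{\min(\ell,h)}d\xi'\,\big[\,2+G(\xi',\ell)\,\big]\,.
\ee
For $\ell\le h$ direct substitution shows that the solution is
\be
G(\xi,\ell)=2\cosh b(\ell-\xi)-2\,.
\ee

By Eq.~(\ref{avg}) the mixing stops at $\ell=\ell_r$. There we evaluate the operator in the field of $B$, which selects
\be
W(0,0)=\tfrac12\left[C(0^+,\ell_r)+C(0^-,\ell_r)\right]=e^{-\ah\ell_r^2/4}\,\big[1+G(0,\ell_r)\big]\,.
\ee
Gluons with $q<|\bka|<|\br|$ see the two fields as a single octet insertion. They contribute only through Eq.~(\ref{ll}), which gives $e^{-\ah(L^2-\ell_r^2)/4}$. Gluons with $|\bka|<q$ do not resolve the colour charges of $A$ and decouple. For $\Delta\lesssim q$ the vertex in Eq.~(\ref{Born}) is therefore replaced according to
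\be
\label{Vres}
V\;\longrightarrow\;V\;e^{-\ah L^2/4}\,\big[\,2\cosh b\ell_r-1\,\big]\,.
\ee

The contributions which we have omitted have fewer logarithms. Light quarks and hard collinear gluons have no logarithmic integral over $\tau$. An extra $t$-channel Coulomb gluon adds only a transverse integral. The region $|\br|\sim q$ lacks the logarithm of Eq.~(\ref{BornL}). The quark lines of $A$ carry no insertion of $E$, so that $T_{\rm in}+T_{\rm out}=0$ for them in Eq.~(\ref{ll}).

Inserting Eq.~(\ref{Vres}) under the integral in Eq.~(\ref{BornL}), we obtain
\be
\label{final}
\cM_{PO}={\cal N}\,\frac{8\pi^2g_V}{M^3}\;\pmb e^*\cdot\pmb J\;\;e^{-\ah L^2/4}\left[\frac{2}{b}\sinh bL-L\right].
\ee
This is the lowest order amplitude times the factor $\cT$ of Eq.~(\ref{main}). Its expansion begins with
\be
\cT=1-\frac5{24}\,\ah L^2+\frac{27}{1280}\,(\ah L^2)^2-\dots
\ee
The one-loop coefficient is $5/24$ instead of the Durham value $1/4$, and the series is not the exponential of its first term.

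If $\Delta>q$, then $h<L$ and we solve Eq.~(\ref{G}) by iteration. The term of order $n\ge1$ in $\int_0^Ld\ell_r\,G(0,\ell_r)$ is $2b^{2n}$ times the volume of the region
\be
0<\xi_n<\dots<\xi_1<\ell_1<\dots<\ell_n<\ell_r<L\,,\qquad \xi_1<h\,.
\ee
These are $2n+1$ ordered variables, of which $j\ge n$ lie below $h$. Summing over $j$ gives
\be
\label{general}
\cT=e^{-\ah L^2/4}\left[1+\frac2L\sum_{n=1}^\infty b^{2n}\sum_{j=n}^{2n+1}\frac{h^j\,(L-h)^{2n+1-j}}{j!\,(2n+1-j)!}\right].
\ee
The volumes grow with $h$. Hence $\cT$ increases from the Durham factor (\ref{Durham}) at $h=0$ to Eq.~(\ref{main}) at $h=L$. The difference between the two is entirely due to the long life of the octet pair.

\subsection{Cross sections}

The amplitude $\cM_{OP}$ follows by exchanging $A$ and $B$, and it acquires the same factor. At our accuracy the interference of the two amplitudes, which distinguishes $pp$ from $p\bar p$ collisions, is therefore unchanged. The prescription of Refs.~\cite{BMSC,Sz} for a centrally produced meson of rapidity $y_V=0$ becomes
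\be
\frac{d\sigma^{\rm corr}_{PO}}{dy_V}=\cT^2\;\bar\alpha_s^5\,S^2_{\rm gap}\,E(s,M)\,\frac{d\sigma_{PO}}{dy_V}\,.
\ee
Here $\bar\alpha_s$ is the effective coupling in the impact factors, and $d\sigma_{PO}$ is the lowest order cross section at $\bar\alpha_s=1$. The factors $S^2_{\rm gap}$ and $E(s,M)$ describe soft gap survival and pomeron evolution. The photon contribution is not modified.

To indicate the size of the effect we evaluate Eq.~(\ref{main}) with the couplings of Ref.~\cite{Sz}, $\alpha_s=0.38$ for $J/\psi$ and $\alpha_s=0.21$ for $\Upsilon$. We vary $q$ from $0.5$ to $1$~GeV and take $\Delta\approx0.5$~GeV. This gives $\cT^2=0.13$--$0.46$ for $J/\psi$ and $\cT^2=0.05$--$0.18$ for $\Upsilon$. These values exceed $\cT_{gg}^2$ by factors between 1.2 and 1.7. Table~1 applies them to the central scenario of Ref.~\cite{Sz}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline\hline
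$d\sigma^{\rm corr}/dy_V$&\multicolumn{3}{c|}{$J/\psi$ (nb)}&\multicolumn{3}{c|}{$\Upsilon$ (pb)}\\ \cline{2-7}
&odderon&with $\cT^2$&photon&odderon&with $\cT^2$&photon\\ \hline
Tevatron&1.3&0.2--0.6&5&4&0.2--0.7&5\\
LHC&0.9&0.1--0.4&15&5&0.3--0.9&31\\ \hline\hline
\end{tabular}
\end{center}
\caption{The central-scenario cross sections of Ref.~\cite{Sz} at $y_V=0$, and the odderon entries multiplied by $\cT^2$. The ranges show only the variation of $q$.}
\end{table}

At the LHC the odderon-to-photon ratio falls from about $6\%$ for $J/\psi$ and $16\%$ for $\Upsilon$ to about $1$--$3\%$ for both mesons. In this estimate the advantage which the $\Upsilon$ has at the lowest order disappears.

The numbers are only indicative. For these mesons $L$ lies between 2 and 6, so the single logarithms, which we have not computed, can be sizeable. The uncertainty of $\bar\alpha_s$ also remains. The coefficients of the leading logarithms in Eqs.~(\ref{Vres})--(\ref{general}) are not affected by either limitation. Since they suppress the odderon and leave the photon untouched, cuts on the momentum transfers of the outgoing hadrons become more important for isolating the signal.

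\begin{thebibliography}{99}

\bibitem{Lukaszuk} L.~{\L}ukaszuk and B.~Nicolescu, Lett. Nuovo Cim. {\bf 8} (1973) 405.

\bibitem{BFKL} E.~A.~Kuraev, L.~N.~Lipatov and V.~S.~Fadin, Sov. Phys. JETP {\bf 45} (1977) 199; I.~I.~Balitsky and L.~N.~Lipatov, Sov. J. Nucl. Phys. {\bf 28} (1978) 822.

\bibitem{BKP} J.~Bartels, Nucl. Phys. B {\bf 175} (1980) 365; J.~Kwieci\'nski and M.~Prasza{\l}owicz, Phys. Lett. B {\bf 94} (1980) 413.

\bibitem{D0TOTEM} D0 and TOTEM Collaborations, Phys. Rev. Lett. {\bf 127} (2021) 062003.

\bibitem{Roa} M.~Roa, M.~Siddikov, Y.~Gentile and I.~Zemlyakov, arXiv:2603.02394.

\bibitem{BMSC} A.~Bzdak, L.~Motyka, L.~Szymanowski and J.-R.~Cudell, Phys. Rev. D {\bf 75} (2007) 094023, hep-ph/0702134.

\bibitem{Sz} L.~Szymanowski, arXiv:0711.2724.

\bibitem{SMN} A.~Sch\"afer, L.~Mankiewicz and O.~Nachtmann, Phys. Lett. B {\bf 272} (1991) 419.

\bibitem{KMR} V.~A.~Khoze, A.~D.~Martin and M.~G.~Ryskin, Eur. Phys. J. C {\bf 14} (2000) 525; L.~A.~Harland-Lang, V.~A.~Khoze, M.~G.~Ryskin and W.~J.~Stirling, arXiv:1405.0018.

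\bibitem{CF} T.~D.~Coughlin and J.~R.~Forshaw, JHEP {\bf 01} (2010) 121, arXiv:0912.3280.

\bibitem{MXY} A.~H.~Mueller, B.-W.~Xiao and F.~Yuan, Phys. Rev. D {\bf 88} (2013) 114010, arXiv:1308.2993.

\bibitem{BT} I.~Balitsky and A.~Tarasov, JHEP {\bf 10} (2015) 017, arXiv:1505.02151.

\bibitem{CSSV} P.~Caucal, F.~Salazar, B.~Schenke and R.~Venugopalan, arXiv:2208.13872.

\bibitem{BB} I.~I.~Balitsky and V.~M.~Braun, Nucl. Phys. B {\bf 311} (1989) 541.

\bibitem{KMRS} V.~A.~Khoze, A.~D.~Martin, M.~G.~Ryskin and W.~J.~Stirling, Eur. Phys. J. C {\bf 39} (2005) 163, hep-ph/0410020.

\bibitem{MR} A.~V.~Manohar and P.~Ruiz-Femen\'{\i}a, Phys. Rev. D {\bf 69} (2004) 053003; P.~Ruiz-Femen\'{\i}a, arXiv:0705.1330.

\bibitem{CFH} M.~Copeland, S.~Fleming and R.~Hodges, {\it The role of the soft scale for $J/\psi$ production in the transverse momentum dependent framework}, preprint (2025).

\bibitem{KY} M.~I.~Kotsky and O.~I.~Yakovlev, Phys. Lett. B {\bf 418} (1998) 335; T.~Liu and A.~A.~Penin, Phys. Rev. Lett. {\bf 119} (2017) 262001.

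\bibitem{FK} M.~Fukugita and J.~Kwieci\'nski, Phys. Lett. B {\bf 83} (1979) 119.

\bibitem{Bal} I.~Balitsky, Nucl. Phys. B {\bf 463} (1996) 99.

\bibitem{ISSK} D.~Yu.~Ivanov, A.~Sch\"afer, L.~Szymanowski and G.~Krasnikov, Eur. Phys. J. C {\bf 34} (2004) 297.

\bibitem{BLV} J.~Bartels, L.~N.~Lipatov and G.~P.~Vacca, Phys. Lett. B {\bf 477} (2000) 178.

\end{thebibliography}

\end{document}
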